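\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb,bbm,enumitem,epigraph,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Spc}{\on{Spc}}
\newcommand{\supp}{\on{supp}}
\newcommand{\cone}{\on{cone}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Ar}{\on{Ar}}
\newcommand{\Mod}{\on{Mod}}
\newcommand{\Per}{\on{Per}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Sub}{\on{Sub}}
\newcommand{\KInj}[1]{\on{K}(\on{Inj}#1)}
\newcommand{\st}{{\on{st}}}
\newcommand{\per}{{\on{per}}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\catE}{\mathscr{E}}
\newcommand{\catG}{\mathscr{G}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catL}{\mathscr{L}}
\newcommand{\catM}{\mathscr{M}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\catQ}{\mathscr{Q}}
\newcommand{\catT}{\mathscr{T}}
\newcommand{\catU}{\mathscr{U}}
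\newcommand{\catV}{\mathscr{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbone}{\mathbbm{1}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}

\begin{document}
\title[The t-structures of permutation modules]{The t-structures of permutation modules: a diamond at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

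\begin{abstract}
We classify all tensor t-structures on the derived category of permutation modules of a finite group over a field, with no compactness or boundedness hypothesis. They are given by a perversity on the $p$-subgroups and three subsets of the Balmer spectrum which obey a two-out-of-three rule. For a fixed finite perversity, each non-closed point contributes a copy of the five-element diamond lattice. We apply this to decide when one complex is built from another without desuspending, to prove the telescope conjecture for these t-structures, to recover the Dade group in odd characteristic, and to list all t-structures on the homotopy category of injective modules of a $p$-group. An appendix treats t-structures over connected Noetherian ring spectra.
\end{abstract}

\maketitle

\epigraph{\textit{Begin at the beginning \dots\ and go on till you come to the end: then stop.}}{Lewis Carroll, \textit{Alice's Adventures in Wonderland}}

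\section*{Introduction}

Fix a finite group $G$ and a field $k$ of characteristic $p>0$. We study the derived category of permutation modules and its subcategory of compact objects,
\[\catD(G)=\mathsf{DPerm}(G;k),\qquad \catK(G)=\on{K}_b(\mathsf{perm}(G;k)^\natural).\]
Balmer--Gallauer \cite{BG25} computed the spectrum $X=\Spc(\catK(G))$ and proved that its subsets classify the localizing ideals of $\catD(G)$. G\'omez--Miller \cite{GM26} then identified $X$ with $\on{Proj}$ of a Noetherian twisted cohomology ring. We therefore know when one complex can be built from another, as long as we may shift in both directions.

This geometry forgets homological degree, and degree matters a great deal here. All endotrivial complexes have support $X$. They are told apart by their h-marks, the degrees in which their Brauer quotients have homology \cite{Mil25}. The subcategories which remember degree are the aisles of t-structures. We call a t-structure on $\catD(G)$ a \emph{tensor t-structure} if its aisle is closed under tensoring with permutation modules. The localizing ideals are exactly the aisles of this kind which are closed under desuspension.

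\subsection*{Classifications of t-structures} The model result is Bousfield's classification of the nullity classes of finite $p$-torsion suspensions by type and connectivity \cite{Bou94}. In algebra, Stanley \cite{Sta10} and Alonso--Jerem\'ias--Saor\'in \cite{AJS10} brought in filtrations of the Zariski spectrum, and the latter authors classified the compactly generated t-structures over a commutative Noetherian ring. Hrbek \cite{Hrb20} removed the Noetherian hypothesis, Dubey--Sahoo \cite{DS23} passed to schemes, and Herbera--Hrbek--Le Gros \cite{HHL26} recently allowed nonmonotone perversities. Hrbek--Nakamura \cite{HN21} proved the telescope conjecture for t-structures over commutative Noetherian rings. In equivariant topology, Hill--Yarnall \cite{HY18} and Wilson \cite{Wil17} described slice filtrations by the connectivity of geometric fixed points.

Each of these results concerns a restricted kind of t-structure, and for rings this cannot be avoided: already $\on{D}(\bbZ)$ has a proper class of t-structures \cite[Section 8]{Sta10}. Now $\catD(G)$ is the derived category of a finite-dimensional algebra which is usually wild, and $X$ can have any dimension. It is thus far from clear that the following has an answer.

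\begin{question*}
Do the tensor t-structures on $\catD(G)$ form a set? If so, does the geometry of $X$ describe all of them?
\end{question*}

\subsection*{Main results} We answer both questions affirmatively. Write $X^\times$ for the set of non-closed points of $X$. Each $\catP\in X$ has a \emph{vertex}, which is the smallest subgroup $H$, up to conjugacy, with $\catP\in\supp(k(G/H))$. It is a $p$-subgroup. The following is Theorem~\ref{thm:main}, which also lists the objects of each aisle.

\begin{introthm}\label{thm:A}
The tensor t-structures on $\catD(G)$ are in bijection with the quadruples $(b,Z^0,Z^+,Z^-)$ consisting of a function
\[b\colon \Sub_p(G)/G\to\bbZ\cup\{\pm\infty\}\]
and three subsets of $X^\times$, subject to the following conditions.
\begin{enumerate}
\item A point which lies in two of $Z^0,Z^+,Z^-$ lies in the third.
\item If $b(H)=+\infty$, no point with vertex $H$ lies in $Z^+$ or in $Z^-$.
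\item If $b(H)=-\infty$, every point of $X^\times$ with vertex $H$ lies in $Z^-$.
\end{enumerate}
One aisle is contained in another if and only if its function is pointwise at least as large and its three subsets are contained in those of the other.
\end{introthm}

Condition (a) leaves five possibilities at each point, and these form the diamond lattice. So, unlike the lattice of localizing ideals, the lattice of tensor t-structures is not distributive when $p$ divides $|G|$.

The \emph{perversity} $b$ extends the h-marks. For any object $y$, let $b_H(y)$ be the infimum of the degrees in which the Brauer quotient $\Psi^H(y)$ has homology. Then $b(H)$ is the infimum of $b_H$ over the aisle. Only $b$ and $Z^+$ are visible to bounded below complexes, which gives our next result (Corollary~\ref{cor:cellular} and Theorem~\ref{thm:telescope}).

\begin{introthm}
Let $x,y\in\catD(G)$ be bounded below. Then $x$ lies in the tensor aisle generated by $y$ if and only if $\supp(x)\subseteq\supp(y)$ and $b_H(x)\geq b_H(y)$ for every $p$-subgroup $H$. Moreover, a tensor t-structure is compactly generated if and only if its coaisle is closed under filtered colimits.
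\end{introthm}

Two classical objects can also be read off from the classification (Corollaries~\ref{cor:dade} and~\ref{cor:kinj}). The second statement below extends the stratification theorem of Benson--Iyengar--Krause \cite{BIK11}, for $p$-groups, from localizing subcategories to arbitrary t-structures.

\begin{introthm}
Let $G$ be a $p$-group.
\begin{enumerate}
\item The tensor t-structures lying between two shifts of the standard one, taken up to twisting by endotrivial complexes, are in bijection with the subgroup $D^\Omega(G)$ of the Dade group. For $p$ odd this is the whole Dade group.
\item The t-structures on $\KInj{kG}$ are in bijection with the pairs consisting of an element of $\bbZ\cup\{\pm\infty\}$ and a subset of $\on{Proj}\on{H}^\bullet(G;k)$.
\end{enumerate}
\end{introthm}

There are two limits to what we prove. We do not classify the t-structures on $\catD(G)$ which are not tensor t-structures. We also work over a field, whereas \cite{GM26} allows any commutative ring; Theorem~\ref{thm:A} has no analogue over $\bbZ$, see Remark~\ref{rem:integral}.

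\subsection*{Why three subsets?} Consider dg modules over $k[s]$ with $s$ in homological degree one. The generic point is seen by three modules: the periodic module $k[s^{\pm1}]$, its connective part $k[s]$, and the remaining torsion part $k[s^{\pm1}]/k[s]$. A localizing subcategory containing the torsion modules cannot separate the first two, and always contains the third. An aisle containing $k$ can contain any one of the three and no shift of the other two. The only constraint is the triangle which relates them.

Our proof shows that nothing else ever happens. First, isotropy separation reduces the problem to the \emph{geometric opens} of the $p$-subgroups of $G$. By \cite{GM26}, these are module categories over connected Noetherian ring spectra. Second, over such a ring we match the aisles of a given finite perversity with the localizing subcategories of a category of \emph{arrows}. The arrow attached to a module compares it with its completion, as in the fracture square of Dwyer--Greenlees \cite{DG02}. Third, we classify these localizing subcategories. For arrows over a commutative Noetherian ring, the diamond is the $A_2$ case of a theorem of Antieau--Stevenson \cite{AS16}. Their argument uses residue fields, which we reach by descent to elementary abelian sections, in the manner of \cite{BCHS23}, followed by the Koszul algebra method of \cite{BIK11}.

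\subsection*{Organization} Section 1 fixes terminology. Section 2 carries out the reduction to geometric opens, and Section 3 classifies localizing subcategories of arrows. Section 4 proves Theorem~\ref{thm:A} and Section 5 gives the applications. The second step of the proof has nothing to do with groups and is given in Appendix A, which depends only on Section 1.

\section{Aisles and supports}

We grade homologically throughout, and write $\Loc$ for the localizing subcategory generated by a class of objects.

\begin{recollection}
A \emph{big tt-category} $\catT$ is a rigidly-compactly generated symmetric monoidal stable $\infty$-category. A \emph{geometric} functor $F$ is symmetric monoidal and preserves colimits. Its right adjoint $F_*$ then preserves coproducts and satisfies $F_*F(x)\cong F_*(\bbone)\otimes x$, see \cite{BDS16}. We write $\Ar(\catT)=\on{Fun}(\Delta^1,\catT)$ for the stable $\infty$-category of arrows. Exact functors act on it, and so does $\catT$, by acting on source and target.
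\end{recollection}

\begin{recollection}
A \emph{preaisle} is a full subcategory $\catU$ closed under isomorphisms, coproducts, extensions and the shift $[1]$. It is then closed under cones, colimits and direct summands. It is an \emph{aisle} if it is the connective part of a t-structure, and the \emph{coaisle} is then $\catU^\perp=\{z\mid\Hom(\catU,z)=0\}$. Every aisle is a preaisle, and a preaisle generated by a set of objects is an aisle \cite[Proposition 1.4.4.11]{Lur17}. The preimage of a preaisle under an exact coproduct-preserving functor is a preaisle. Finally, we set
\[\catU^\st=\bigcup_{j\geq0}\catU[-j].\]
This is a triangulated subcategory.
\end{recollection}

\begin{recollection}\label{rec:strat}
Suppose $\Spc(\catT^c)$ is Noetherian. Each point $\catP$ has a tensor-idempotent object $g_\catP$, and $\supp(y)=\{\catP\mid g_\catP\otimes y\neq0\}$, see \cite{BF11}. For a geometric functor $F$ between two such categories, the support of $F(g_\catP)$ is the fiber of $\Spc(F)$ over $\catP$. One calls $\catT$ \emph{stratified} if support gives a bijection between localizing ideals and subsets of the spectrum \cite{BHS23}. The ideal corresponding to a subset consists of the objects supported in it.
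\end{recollection}

\begin{recollection}\label{rec:connected}
We call an $\mathbb{E}_\infty$-ring $R$ \emph{connected Noetherian} if $\pi_*R$ is Noetherian, vanishes in negative degrees, and $\pi_0R=k$ is a field. Every preaisle of $\Mod(R)$ is closed under tensoring with connective modules, as these form the preaisle generated by $R$.

Let $s_1,\dots,s_r$ be homogeneous generators of $\frakm=\pi_{>0}R$ and put $K_j=\bigotimes_i\cone(s_i^j)$. A module $z$ is \emph{torsion} if $\pi_*z$ is $\frakm$-power torsion. The torsion modules form $\Loc(K_1)$, they satisfy $z\cong\on{colim}_jK_j^\vee\otimes z$, and they are the kernel of a smashing localization $L$, see \cite{DG02}. Every bounded above module is torsion.

Each $K_j$ is connective with finite-dimensional homotopy, so it is a finite extension of modules $k[i]$ with $i\geq0$. Hence $\Loc(k)=\Loc(K_1)$, and a module $y$ is $L$-local if and only if $k\otimes y=0$. We call such modules \emph{periodic}. They form a localizing subcategory $\Per(R)$. For a module $y$ and a preaisle $\catU$ we set
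\[b(y)=\inf\{i\mid\pi_i(k\otimes y)\neq0\},\qquad b(\catU)=\inf_{y\in\catU}b(y).\]
Both lie in $\bbZ\cup\{\pm\infty\}$.
\end{recollection}

\section{Permutation modules and geometric opens}

\begin{recollection}\label{rec:BG}
We use the following results of Balmer--Gallauer \cite{BG25}.
\begin{enumerate}
\item For $H\in\Sub_p(G)$, the Brauer quotient gives a geometric functor $\Psi^H\colon\catD(G)\to\catD(\Weyl{G}{H})$, where $\Weyl{G}{H}=N_G(H)/H$. The composites $\check\Psi^H\colon\catD(G)\to\KInj{k(\Weyl{G}{H})}$ are jointly conservative \cite[Theorem 2.11]{BG25}.
\item The closed points of $X$ are the kernels $\catM(H)$ of $\check\Psi^H$ on $\catK(G)$, one for each conjugacy class of $p$-subgroups \cite[Corollary 7.31]{BG25}.
\item The space $X$ is Noetherian, $\catD(G)$ is stratified, and smashing ideals have specialization closed support \cite[Section 9]{BG25}.
\end{enumerate}
\end{recollection}

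\begin{definition}
The \emph{standard aisle} $\catD(G)_{\geq0}$ is the preaisle generated by the modules $k(G/H)$. An object is \emph{bounded below} if some shift of it lies in $\catD(G)_{\geq 0}$; every compact object is. A \emph{tensor preaisle} is a preaisle closed under tensoring with every $k(G/H)$, or equivalently with every object of $\catD(G)_{\geq0}$. For $y\in\catD(G)$ and $H\in\Sub_p(G)$ we put
\[b_H(y)=\inf\{i\mid\on{H}_i(\Psi^Hy)\neq0\}.\]
\end{definition}

\begin{construction}
Let $H$ be a $p$-group and $A=\bigoplus_{K<H}k(H/K)$. Let $e_H$ be the bar complex $\cdots\to A^{\otimes2}\to A$, ending in degree zero, and complete its augmentation to a triangle
\[e_H\to\bbone\to\tilde e_H.\]
Then $e_H$ lies in the preaisle generated by the $k(H/K)$ with $K<H$, and $\tilde e_H$ restricts to zero on every proper subgroup. So $\catG(H)=\tilde e_H\otimes\catD(H)$ is the localization of $\catD(H)$ away from these modules. It is compactly generated by its unit. Therefore $\catG(H)\simeq\Mod(R_H)$ for an $\mathbb{E}_\infty$-algebra $R_H$ over $k$ \cite[Proposition 7.1.2.7]{Lur17}. The spectrum of $\catG(H)^c$ is an open subset $U_H$ of $\Spc(\catK(H))$, the \emph{geometric open}.

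For $H\in\Sub_p(G)$, we have a geometric functor and its right adjoint,
\[\Phi^H=\tilde e_H\otimes\Res^G_H(-)\colon\catD(G)\to\catG(H),\qquad \on{I}_H=\Ind_H^G|_{\catG(H)}.\]
We write $\rho_H\colon U_H\to X$ for the map induced by $\Phi^H$. Note that $\Phi^H$ sends each $k(G/K)$ to a finite sum of copies of the unit. In particular it preserves bounded below objects.
\end{construction}

\begin{proposition}\label{prop:RH}
The ring $R_H$ is connected Noetherian with $\pi_0R_H=k$. The space $U_H$ has a unique closed point $\frakm_H$, and $\rho_H(\frakm_H)=\catM(H)$. Support identifies the localizing subcategories of $\catG(H)$ with the subsets of $U_H$. The torsion modules correspond to $\{\frakm_H\}$, and the periodic modules to $U_H^\times=U_H\setminus\{\frakm_H\}$. Finally, $b(\Phi^Hy)=b_H(y)$ for all $y\in\catD(G)$.
\end{proposition}
\begin{proof}
The homotopy of $R_H$ is the homology of the complex of $H$-invariants of $\tilde e_H$. This vanishes in negative degrees. In degree zero it is $k$, because $p$ divides $[H:K]$ for $K<H$. By \cite[Theorems A, B and D]{GM26}, the ring $\pi_*R_H$ is a finitely generated $k$-algebra and the comparison map $U_H\to\on{Spec}^h(\pi_*R_H)$ is a homeomorphism. So $U_H$ has a unique closed point, which is the support of $K_1$. Since the unit generates $\catG(H)$, its localizing subcategories are localizing ideals of $\catD(H)$. The claims about them follow from stratification.

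The $k$-linear geometric functor $\Psi^H\colon\catD(H)\to\on{D}(k)$ kills $k(H/K)$ for $K<H$. It thus factors through base change along a map of $k$-algebras $R_H\to k$, which can only be the truncation. Hence $k\otimes\Phi^Hy$ is the complex underlying $\Psi^Hy$. This gives the last claim, and also $\rho_H(\frakm_H)=\catM(H)$.
\end{proof}

An element $g\in G$ gives a tt-equivalence $m\mapsto{}^gm$ from $\catG(H)$ to $\catG({}^gH)$. A family of preaisles $\catV_H\subseteq\catG(H)$, indexed by $H\in\Sub_p(G)$, is \emph{invariant} if ${}^g\catV_H=\catV_{{}^gH}$ for all $g$ and $H$. The next result is isotropy separation. What makes it apply to preaisles is that no desuspension is needed.

\begin{theorem}\label{thm:separation}
The assignments
\[\catU\mapsto\big(\catU_H=\on{I}_H^{-1}(\catU)\big)_H\qquad\text{and}\qquad(\catV_H)_H\mapsto\bigcap_H(\Phi^H)^{-1}(\catV_H)\]
are inverse order-preserving bijections between the tensor preaisles of $\catD(G)$ and the invariant families of preaisles. Moreover, $\catU_H$ consists of the direct summands of the objects $\Phi^Hy$ with $y\in\catU$.
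\end{theorem}
\begin{proof}
The family $(\catU_H)$ is invariant since $\on{I}_{{}^gH}({}^gm)\cong\on{I}_H(m)$. The intersection is a tensor preaisle since $\Phi^H(k(G/K))$ is a sum of copies of the unit.

Put $a_H=\Ind_H^G(\tilde e_H)\in\catD(G)_{\geq0}$, so that $\on{I}_H\Phi^Hy\cong a_H\otimes y$. We claim that $\bbone$ lies in the preaisle generated by the $a_H$. For a $p$-subgroup $K$, we have a triangle $\Ind_K^Ge_K\to k(G/K)\to a_K$, whose first term lies in the preaisle generated by the $k(G/K')$ with $K'<K$. By induction on $|K|$, every such $k(G/K)$ lies in the preaisle generated by the $a_H$. The claim follows, as $\bbone$ is a summand of $k(G/S)$ for a Sylow $p$-subgroup $S$.

Now $\{a\mid a\otimes y\in\catU\}$ is a preaisle. So $y\in\catU$ if and only if $a_H\otimes y\in\catU$ for all $H$, that is, if and only if $\Phi^Hy\in\catU_H$ for all $H$. Thus one composite is the identity.

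For the other, let $m\in\catG(H)$. By the Mackey formula, $\Res^G_K\Ind_H^Gm$ is a sum of objects $\Ind_{K\cap{}^gH}^K\Res({}^gm)$. Such a term vanishes unless $K\cap{}^gH={}^gH$, and it is killed by $\tilde e_K$ unless $K\cap{}^gH=K$. Therefore
\[\Phi^K\on{I}_H(m)\cong\bigoplus_{gH\in G/H,\ {}^gH=K}{}^gm.\]
For an invariant family $(\catV_K)$, these objects lie in $\catV_K$ for all $K$ if and only if $m\in\catV_H$. So the other composite is the identity as well. The formula also shows that $m$ is a summand of $\Phi^H\on{I}_H(m)$, which gives the last statement.
\end{proof}

\begin{corollary}\label{cor:vertex}
The maps $\rho_H$ induce a bijection
\[\bigsqcup_{H\in\Sub_p(G)/G}U_H/N_G(H)\xrightarrow{\ \sim\ }X.\]
For every $y\in\catD(G)$ we have $\supp(\Phi^Hy)=\rho_H^{-1}(\supp(y))$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:separation} matches localizing ideals with invariant families of localizing subcategories. The minimal nonzero ideals are those generated by a single $g_\catP$. By Proposition~\ref{prop:RH}, the minimal nonzero families are given by a single $G$-orbit in $\bigsqcup_HU_H$. Thus for each $\catP$ the supports $\rho_H^{-1}(\catP)$ of the objects $\Phi^H(g_\catP)$ together form one orbit, and every orbit occurs for exactly one $\catP$. This is the first claim.

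Suppose $\catP\in\rho_H(U_H)$. The functors $\Phi^K$ are jointly conservative by Theorem~\ref{thm:separation}, so $g_\catP\otimes y\neq0$ if and only if $\Phi^Hg_\catP\otimes\Phi^Hy\neq0$. This happens if and only if the orbit $\rho_H^{-1}(\catP)$ meets the $N_G(H)$-stable set $\supp(\Phi^Hy)$, and the second claim follows.
\end{proof}

\begin{definition}
The \emph{vertex} of $\catP\in X$ is the $p$-subgroup $H$, unique up to conjugacy, with $\catP\in\rho_H(U_H)$.
\end{definition}

By Corollary~\ref{cor:vertex}, such a point lies in $\supp(k(G/K))$ exactly when $H$ is subconjugate to $K$. So this agrees with the introduction. The non-closed points with vertex $H$ are those of $\rho_H(U_H^\times)$.

\section{Localizing subcategories of arrows}

\begin{definition}
An arrow is \emph{elementary} if it is isomorphic to one of
\[\epsilon^0(a)=(a\to0),\qquad\epsilon^+(a)=(a\xrightarrow{=}a),\qquad\epsilon^-(a)=(0\to a)\]
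for some object $a$. These fit into a triangle $\epsilon^-(a)\to\epsilon^+(a)\to\epsilon^0(a)$. For an arrow $\phi$ in a big tt-category $\catT$, put $\langle\phi\rangle=\Loc(a\otimes\phi\mid a\in\catT)\subseteq\Ar(\catT)$. If the unit generates $\catT$, this is just $\Loc(\phi)$.
\end{definition}

\begin{theorem}\label{thm:elementary}
Every arrow $\phi$ of $\catD(G)$ lies in the localizing subcategory generated by the elementary arrows contained in $\langle\phi\rangle$.
\end{theorem}
\begin{proof}
We prove this property for three categories in turn.

\emph{Step 1: the derived category of $S=k[y_1,\dots,y_r]$, with $|y_i|=-2$ and zero differential.} For a homogeneous prime $\frakp$, let $\kappa(\frakp)$ be the graded residue field. Every dg module over $\kappa(\frakp)$ is free. So $\kappa(\frakp)\otimes_S\phi$ is a direct sum of three elementary arrows, and these summands lie in $\Loc(\phi)$. By the stratification of $\on{D}(S)$ \cite[Section 5]{BIK11}, we have $S\in\Loc(\kappa(\frakp)\mid\frakp)$. Hence $\phi\in\Loc(\kappa(\frakp)\otimes_S\phi\mid\frakp)$, as required.

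\emph{Step 2: the category $\KInj{kE}$, with $E$ an elementary abelian $p$-group.} This is the Ind-completion of $\on{D}_b(kE)$, and its unit generates it. Write $kE=k[t_1,\dots,t_r]/(t_i^p)$, and let $B$ be the Koszul dg algebra over $kE$ on $t_1,\dots,t_r$. It is quasi-isomorphic to an exterior algebra on $r$ generators of degree one. By the BGG correspondence, the category of dg $B$-modules with finite-dimensional homology is equivalent to that of perfect dg $S$-modules; see \cite[Sections 6 and 7]{BIK11}. Extension and restriction of scalars along $kE\to B$ therefore give exact coproduct-preserving functors
\[\alpha\colon\KInj{kE}\to\on{D}(S),\qquad\beta\colon\on{D}(S)\to\KInj{kE}.\]
The composite $\beta\alpha=B\otimes_{kE}-$ is the iterated cone of the natural endomorphisms $t_1,\dots,t_r$ of the identity functor. These are nilpotent, and an object generates the same thick subcategory as the cone of any nilpotent endomorphism of it. Hence $\Loc(\beta\alpha\phi)=\Loc(\phi)$.

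By Step 1, $\alpha\phi$ is generated by elementary arrows in $\Loc(\alpha\phi)$. The functor $\beta$ sends these to elementary arrows in $\Loc(\beta\alpha\phi)=\Loc(\phi)$. Their images generate $\beta\alpha\phi$, and hence $\phi$.

\emph{Step 3: the category $\catD(G)$.} Consider the geometric functors
\[F=\Res_E\circ\check\Psi^K\colon\catD(G)\to\KInj{kE},\]
where $K\in\Sub_p(G)$ and $E\leq\Weyl{G}{K}$ is an elementary abelian $p$-subgroup. They are jointly conservative, by Recollection~\ref{rec:BG}(a) and Chouinard's theorem for complexes of injectives \cite[Section 9]{BIK11}. If $F(x)\neq0$, then $F_*(\bbone)\otimes x\cong F_*F(x)$ is nonzero by adjunction. Taking $x=g_\catP$, we see that the supports of the objects $F_*(\bbone)$ cover $X$. By stratification, these objects generate $\catD(G)$ as a localizing ideal.

Let $\catE$ be the localizing subcategory generated by the elementary arrows in $\langle\phi\rangle$. It is closed under tensoring with objects of $\catD(G)$. So $\{a\mid a\otimes\phi\in\catE\}$ is a localizing ideal, and it suffices to show that $F_*(\bbone)\otimes\phi\cong F_*F\phi$ lies in $\catE$ for each $F$. By Step 2, $F\phi$ is generated by elementary arrows in $\Loc(F\phi)$. The functor $F_*$ sends them to elementary arrows in $\Loc(F_*F\phi)\subseteq\langle\phi\rangle$. Thus $F_*F\phi\in\catE$.
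\end{proof}

\begin{definition}
A \emph{diamond triple} on a set is a triple $(Z^0,Z^+,Z^-)$ of subsets such that a point lying in two of them lies in the third. Below, the symbol $*$ runs over $\{0,+,-\}$.
\end{definition}

\begin{corollary}\label{cor:diamond}
Let $H$ be a $p$-group. The localizing subcategories $\catL$ of $\Ar(\Per(R_H))$ are in bijection with the diamond triples on $U_H^\times$, via
\[Z^*=\{\catQ\in U_H^\times\mid\epsilon^*(g_\catQ)\in\catL\}.\]
An arrow $\phi\colon u\to v$ lies in $\catL$ if and only if
\begin{equation}\label{eq:three}
\begin{gathered}
\supp(u)\subseteq Z^0\cup Z^+,\qquad\supp(v)\subseteq Z^+\cup Z^-,\\
\supp(\cone(\phi))\subseteq Z^0\cup Z^-.
\end{gathered}
\end{equation}
\end{corollary}
\begin{proof}
Since the unit generates $\catG(H)$, the subcategory $\catL$ is closed under tensoring with objects of $\catD(H)$. By Theorem~\ref{thm:elementary}, it is generated by its elementary arrows. Each class $\{a\mid\epsilon^*(a)\in\catL\}$ is a localizing subcategory of $\Per(R_H)$, so it is determined by its support $Z^*$. Hence the triple determines $\catL$. It is a diamond triple because of the triangle relating the three functors $\epsilon^*$.

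Conversely, given a diamond triple, \eqref{eq:three} defines a localizing subcategory. It contains $\epsilon^0(g_\catQ)$ if and only if $\catQ$ lies in
\[(Z^0\cup Z^+)\cap(Z^0\cup Z^-)=Z^0\cup(Z^+\cap Z^-)=Z^0.\]
The same computation applies to $\epsilon^+$ and $\epsilon^-$. So we recover the given triple.
\end{proof}

\section{The classification}

We now bring in Appendix A. Let $m$ be an $R_H$-module with $b(m)>-\infty$. Lemma~\ref{lem:completion} provides a canonical triangle $m^\per\to m\to\widehat m$, with $m^\per$ periodic and $\widehat m$ bounded below. It gives an arrow of periodic modules
\[T(m)=(Lm\to L\widehat m),\]
whose fiber is $m^\per$. The same lemma shows that a periodic module which is bounded below is zero.

\begin{construction}\label{cons:three}
For $\catQ\in U_H^\times$, truncating the periodic module $g_\catQ$ gives a triangle
\[g_\catQ^-\to g_\catQ^+\to g_\catQ^0,\]
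where
\[g_\catQ^0=g_\catQ,\qquad g_\catQ^+=\tau_{\geq0}g_\catQ,\qquad g_\catQ^-=(\tau_{<0}g_\catQ)[-1].\]
The module $g^-_\catQ$ is bounded above, hence torsion. The completions of $g^0_\catQ$, $g^+_\catQ$ and $g^-_\catQ$ are $0$, $g^+_\catQ$ and $g^+_\catQ$ respectively, so that
\[T(g_\catQ^*)\cong\epsilon^*(g_\catQ).\]
Since $g_\catQ$ is not torsion, $g_\catQ^+\neq0$. It follows that neither $g_\catQ^+$ nor $g_\catQ^-$ is periodic. Likewise, neither $g_\catQ^0$ nor $g_\catQ^-$ is bounded below.

For $\catP=\rho_H(\catQ)\in X^\times$ we put $g_\catP^*=\on{I}_H(g_\catQ^*)$. By Corollary~\ref{cor:vertex}, this is independent of the choice of $H$ and $\catQ$ up to isomorphism.
\end{construction}

For a preaisle $\catV$ of $\catG(H)$, put $Z^*(\catV)=\{\catQ\in U_H^\times\mid g_\catQ^*\in\catV^\st\}$.

\begin{proposition}\label{prop:local}
Let $H$ be a $p$-group. The map $\catV\mapsto(b(\catV),Z^0(\catV),Z^+(\catV),Z^-(\catV))$ is a bijection from the preaisles of $\catG(H)$ to the quadruples $(n,Z^0,Z^+,Z^-)$ in which $n\in\bbZ\cup\{\pm\infty\}$, the $Z^*$ form a diamond triple on $U_H^\times$, and
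\[Z^+=Z^-=\varnothing\ \text{ if }n=+\infty,\qquad Z^-=U_H^\times\ \text{ if }n=-\infty.\]
We have $\catV\subseteq\catV'$ if and only if $b(\catV)\geq b(\catV')$ and $Z^*(\catV)\subseteq Z^*(\catV')$ for each $*$. Every preaisle is generated by a set.
\end{proposition}
\begin{proof}
Let $n$ be finite. By Theorem~\ref{thm:appendix}, the preaisles with $b(\catV)=n$ correspond to the localizing subcategories $\catL$ of $\Ar(\Per(R_H))$. Under this correspondence, $g_\catQ^*\in\catV^\st$ if and only if $\epsilon^*(g_\catQ)\in\catL$. So Corollary~\ref{cor:diamond} settles this case.

By Theorem~\ref{thm:appendix} again, the preaisles with $n$ infinite are the localizing subcategories. Let $\catV$ be the one with support $Y\subseteq U_H$. If $\frakm_H\notin Y$, its objects are periodic, so its quadruple is $(+\infty,Y,\varnothing,\varnothing)$. If $\frakm_H\in Y$, it contains all torsion modules, so its quadruple is $(-\infty,Y^\times,Y^\times,U_H^\times)$ with $Y^\times=Y\setminus\{\frakm_H\}$. These are exactly the permitted quadruples with $n$ infinite. This proves bijectivity.

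An inclusion of preaisles clearly gives the stated inequalities. Conversely, assume they hold. By Lemma~\ref{lem:basic}(a), $\catV\cap\catV'$ contains $k[i]$ for all integers $i\geq b(\catV)$. Also $(\catV\cap\catV')^\st=\catV^\st\cap\catV'^{\,\st}$. So $\catV\cap\catV'$ has the same quadruple as $\catV$, and therefore equals $\catV$.

Finally, take the modules $k[i]$ with $i\geq b(\catV)$ and, for each $\catQ\in Z^*(\catV)$, one shift of $g_\catQ^*$ lying in $\catV$. They generate a preaisle with the same quadruple as $\catV$, which is therefore $\catV$.
\end{proof}

\begin{definition}
A \emph{t-datum} for $G$ is a quadruple $(b,Z^0,Z^+,Z^-)$ satisfying conditions (a)--(c) of Theorem~\ref{thm:A}. We order t-data by reversing the pointwise order on $b$ and by inclusion of the three subsets. To a tensor preaisle $\catU$ of $\catD(G)$ we attach
\[b(H)=\inf_{y\in\catU}b_H(y),\qquad Z^*=\{\catP\in X^\times\mid g_\catP^*\in\catU^\st\}.\]
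\end{definition}

\begin{theorem}\label{thm:main}
Every tensor preaisle of $\catD(G)$ is an aisle, and the above assignment is an isomorphism from the poset of tensor aisles to the poset of t-data. An object $y$ lies in the aisle with t-datum $(b,Z^0,Z^+,Z^-)$ if and only if the following hold.
\begin{enumerate}
\item $b_H(y)\geq b(H)$ for all $H\in\Sub_p(G)$.
\item $\supp(y)\cap X^\times\subseteq Z^0\cup Z^+$.
\item For each $H$ with $b(H)$ finite, the module $m=\Phi^Hy$ satisfies
\[\rho_H\big(\supp(\widehat m)\cap U_H^\times\big)\subseteq Z^+\cup Z^-,\qquad\rho_H\big(\supp(m^\per)\big)\subseteq Z^0\cup Z^-.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\catU$ correspond to the family $(\catU_H)$ under Theorem~\ref{thm:separation}. The last statement of that theorem and Proposition~\ref{prop:RH} give $b(\catU_H)=b(H)$. By definition of $\catU_H$ and of $g_\catP^*$, we have $Z^*(\catU_H)=\rho_H^{-1}(Z^*)$.

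Conjugation is a tt-equivalence, so it respects the invariants of Proposition~\ref{prop:local}. Hence a family of preaisles is invariant if and only if its family of quadruples is. By Corollary~\ref{cor:vertex}, invariant families of permitted quadruples are the same as t-data. Theorem~\ref{thm:separation} and Proposition~\ref{prop:local} now give the isomorphism of posets.

Apply $\on{I}_H$ to a generating set of each $\catU_H$, and tensor with the modules $k(G/K)$. The resulting set generates a tensor preaisle inside $\catU$ with the same family $(\catU_H)$, so it generates $\catU$. Thus $\catU$ is an aisle.

It remains to spell out the condition $\Phi^Hy\in\catU_H$. If $b(H)$ is finite, Theorem~\ref{thm:appendix} says that it means $b_H(y)\geq b(H)$ together with \eqref{eq:three} for the arrow $T(\Phi^Hy)$. If $b(H)$ is infinite, it is the support condition found in the proof of Proposition~\ref{prop:local}. In view of Corollary~\ref{cor:vertex}, these are (a)--(c).
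\end{proof}

\begin{example}
Let $G=C_p$. Then $X$ has two closed points and one generic point, whose vertex is $G$. The value $b(1)$ may be chosen freely. There are then five tensor t-structures for each finite value of $b(G)$, and two for each infinite value. When $p=2$ we have $\pi_*R_G=k[s]$, and Construction~\ref{cons:three} gives the three modules of the introduction, up to shift.
\end{example}

\begin{remark}\label{rem:integral}
The tensor t-structures on $\mathsf{DPerm}(G;\bbZ)$ form a proper class, for every $G$. Indeed, by \cite[Section 8]{Sta10} there is a proper class of complexes $M$ generating pairwise distinct aisles of $\on{D}(\bbZ)$. The objects $\bbZ G\otimes M$ then generate pairwise distinct tensor aisles, as one sees by restricting to the trivial subgroup.
\end{remark}

\section{Applications}

\subsection{Building without desuspension}

\begin{corollary}\label{cor:cellular}
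Let $y\in\catD(G)$ be bounded below. Then $y$ lies in the aisle with t-datum $(b,Z^0,Z^+,Z^-)$ if and only if $b_H(y)\geq b(H)$ for all $H$ and $\supp(y)\cap X^\times\subseteq Z^+$. The tensor aisle generated by $y$ has t-datum
\[\big(H\mapsto b_H(y),\ \varnothing,\ \supp(y)\cap X^\times,\ \varnothing\big).\]
It contains a bounded below object $x$ if and only if $\supp(x)\subseteq\supp(y)$ and $b_H(x)\geq b_H(y)$ for all $H$.
\end{corollary}
\begin{proof}
The module $m=\Phi^Hy$ is bounded below, so $\widehat m=m$ and $m^\per=0$. If $b_H(y)=+\infty$, then $m$ is also periodic, hence zero, and $\supp(y)$ has no point with vertex $H$.

Assume condition (a) of Theorem~\ref{thm:main}, and consider the non-closed points of $\supp(y)$ with vertex $H$. If $b(H)$ is finite, conditions (b) and (c) say that they lie in $(Z^0\cup Z^+)\cap(Z^+\cup Z^-)=Z^+$. If $b(H)=-\infty$, the sets $Z^0$ and $Z^+$ contain the same points with vertex $H$, so (b) says the same. If $b(H)=+\infty$, there are no such points. This proves the first claim.

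The displayed quadruple is a t-datum, and by the first claim it is the smallest whose aisle contains $y$. The last claim follows, since $\catM(H)\in\supp(x)$ if and only if $b_H(x)<+\infty$.
\end{proof}

\subsection{The telescope conjecture}

\begin{theorem}\label{thm:telescope}
Let $\catU$ be the tensor aisle with t-datum $(b,Z^0,Z^+,Z^-)$, and put $Z=Z^+\cup\{\catM(H)\mid b(H)<+\infty\}$. The following are equivalent.
\begin{enumerate}
\item $\catU$ is generated by compact objects.
\item $\catU^\perp$ is closed under filtered colimits.
\item $Z$ is specialization closed, and $b(H)=-\infty$ for the vertex $H$ of every point of $Z^0\cup Z^-$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (a) implies (b) is immediate from compactness.

Assume (b). Let $n\leq b(H)$ be an integer and let $y\in\catU$. For a $k$-vector space $M$ and $i<n$, we have
\[\Hom(y,\on{I}_HM[i])=\Hom_k(k\otimes\Phi^Hy,M[i])=0.\]
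An $R_H$-module $m$ with homotopy in degrees less than $n$ is the colimit of its truncations $\tau_{\geq-j}m$, which are finite extensions of such modules $M[i]$. So $\on{I}_Hm\in\catU^\perp$ by (b). Taking $m=\tau_{<n}\Phi^Hy$ shows that $\Phi^Hy$ is $n$-connective. Thus if $b(H)>-\infty$, all objects of $\catU_H$ are bounded below. By Construction~\ref{cons:three}, no point with vertex $H$ then lies in $Z^0\cup Z^-$.

In particular $Z^0\subseteq Z^+$, so by Theorem~\ref{thm:main} the localizing ideal $\Loc(\catU)$ has support $Z$. Its right orthogonal $\bigcap_j\catU^\perp[j]$ is closed under coproducts, so the ideal is smashing. Hence $Z$ is specialization closed by Recollection~\ref{rec:BG}(c). This proves (c).

Assume (c), and let $\catU'\subseteq\catU$ be the tensor aisle generated by the compact objects of $\catU$. For $\catP\in Z$, choose a compact object $c$ with support $\overline{\{\catP\}}\subseteq Z$. By Corollary~\ref{cor:cellular}, $c[j]\in\catU'$ for large $j$. So $\catU'$ and $\catU$ have the same set $Z^+$. For $\catP=\catM(H)$, the same corollary gives $c[j]\in\catU'$ whenever $b_H(c[j])\geq b(H)$. So they have the same perversity. By (c), the sets $Z^0$ and $Z^-$ of either aisle only contain points whose vertex has perversity $-\infty$, and there they are determined by $Z^+$. Hence $\catU'=\catU$.
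\end{proof}

\subsection{Endotrivial complexes and the Dade group}
Call a tensor t-structure \emph{intermediate} if its aisle lies between two shifts of $\catD(G)_{\geq0}$. Let $\on{CF}(G,p)$ be the group of functions $\Sub_p(G)/G\to\bbZ$. The h-marks of an endotrivial complex $x$ are $h_x(H)=b_H(x)$. By \cite{Mil25}, the functions $h_x$ form the subgroup $\on{CF}_b(G,p)$ of Borel--Smith functions.

\begin{corollary}\label{cor:dade}
The perversity gives a bijection from the intermediate tensor t-structures to $\on{CF}(G,p)$. Tensoring with an endotrivial complex $x$ adds $h_x$ to the perversity. So the set of orbits under $\on{Pic}(\catK(G))$ is $\on{CF}(G,p)/\on{CF}_b(G,p)$. If $G$ is a $p$-group, this is the subgroup $D^\Omega(G)$ of the Dade group generated by relative syzygies.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:cellular}, the standard aisle has t-datum $(0,\varnothing,X^\times,\varnothing)$. By Theorem~\ref{thm:main}, the intermediate aisles are thus those with t-datum $(b,\varnothing,X^\times,\varnothing)$ and $b$ finite. The aisle $x\otimes\catD(G)_{\geq0}$ is the tensor aisle generated by $x$, so it has t-datum $(h_x,\varnothing,X^\times,\varnothing)$. Hence tensoring with $x$ preserves intermediate aisles. It adds $h_x$ to the perversity by the K\"unneth formula. The last statement is the theorem of Bouc--Yal\c{c}\i n \cite{BY07} that $\on{CF}(G,p)/\on{CF}_b(G,p)\cong D^\Omega(G)$.
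\end{proof}

For $p$ odd, $D^\Omega(G)$ is the entire Dade group of $G$ by Bouc's classification \cite{Bou06}. The ample twist of \cite{GM26} acts on perversities by adding the function $H\mapsto2[G:H]$.

\subsection{Complexes of injective modules}

\begin{corollary}\label{cor:kinj}
Let $G$ be a $p$-group. Every preaisle of $\KInj{kG}$ is an aisle, and the aisles are in bijection with the pairs consisting of an element of $\bbZ\cup\{\pm\infty\}$ and a subset of $\on{Proj}\on{H}^\bullet(G;k)$.
\end{corollary}
\begin{proof}
The functor $\check\Psi^1\colon\catD(G)\to\KInj{kG}$ is the localization at the open subset $\{\catM(1)\}\cup\on{Proj}\on{H}^\bullet(G;k)$ of $X$, see \cite{BG25}. Taking preimages identifies the preaisles of $\KInj{kG}$ with the preaisles of $\catD(G)$ containing the kernel of $\check\Psi^1$. These are all tensor preaisles, because in $\KInj{kG}$ each $k(G/H)$ is a finite extension of copies of $k$. In particular, they are generated by sets.

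The kernel has $b(1)=+\infty$ and $b(H)=-\infty$ for $H\neq1$. Every non-closed point has nontrivial vertex, since $U_1$ is a single point. So the t-data above that of the kernel are those with $b(1)$ arbitrary, $b(H)=-\infty$ for $H\neq1$, $Z^-=X^\times$, and $Z^0=Z^+$ any subset of $X^\times$ containing the complement of $\on{Proj}\on{H}^\bullet(G;k)$.
\end{proof}

\appendix

\section{Preaisles over connected Noetherian ring spectra}

Let $R$ be a connected Noetherian $\mathbb{E}_\infty$-ring with $\pi_0R=k$. We keep the notation of Recollection~\ref{rec:connected}. Put $I=\tau_{\geq1}R$, so that there is a triangle $I\to R\to k$. We first construct the functor which appears in the theorem.

\begin{lemma}\label{lem:completion}
There are no nonzero maps from a periodic module to a bounded below module. If $b(y)\geq n$ for an integer $n$, then there is a triangle
\[y^\per\to y\to\widehat y\]
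with $y^\per$ periodic and $\widehat y$ $n$-connective.
\end{lemma}
\begin{proof}
Let $u$ be periodic. For a $k$-module $M$, the spectrum of $R$-linear maps $u\to M$ is that of $k$-linear maps $k\otimes u\to M$, which is zero. A bounded below module is the limit of its Postnikov tower, whose stages are finite extensions of $k$-modules. This gives the first claim.

For the second, let $y_j=\cone(I^{\otimes j}\otimes y\to y)$ and $\widehat y=\lim_jy_j$, and let $y^\per$ be the fiber of $y\to\widehat y$. We have $y_0=0$, and the fiber of $y_{j+1}\to y_j$ is $I^{\otimes j}\otimes k\otimes y$, which is $(n+j)$-connective. So each homotopy group of the tower is eventually constant, and the fiber $w_j$ of $\widehat y\to y_j$ is $(n+j)$-connective. In particular $\widehat y=w_0$ is $n$-connective. Now tensor the triangle $y^\per\to I^{\otimes j}\otimes y\to w_j$ with $k$. It shows that $k\otimes y^\per$ is $(n+j-1)$-connective. As $j$ is arbitrary, $k\otimes y^\per=0$.
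\end{proof}

By the first claim of the lemma, the triangle is unique and functorial. So on the stable subcategory of modules with $b(y)>-\infty$ we have an exact functor
\[T(y)=(Ly\to L\widehat y)\in\Ar(\Per(R)).\]
Periodic modules are closed under coproducts, and so are $n$-connective modules. By uniqueness of the triangle, $T$ therefore preserves coproducts of modules with $b(y)\geq n$.

\begin{theorem}\label{thm:appendix}
A preaisle $\catU$ of $\Mod(R)$ is localizing if and only if $b(\catU)=\pm\infty$. For $n\in\bbZ$, the assignment
\[\catL\mapsto\catU(n,\catL)=\{y\mid b(y)\geq n\text{ and }T(y)\in\catL\}\]
is a bijection from the localizing subcategories of $\Ar(\Per(R))$ to the preaisles with $b(\catU)=n$.
\end{theorem}

The proof needs two more lemmas. The first says that a preaisle is determined by $b(\catU)$ and $\catU^\st$. The second recovers a module from its arrow, up to bounded below torsion.

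\begin{lemma}\label{lem:basic}
Let $\catU$ be a preaisle of $\Mod(R)$ and $n=b(\catU)$.
\begin{enumerate}
\item We have $k[i]\in\catU$ for every integer $i\geq n$.
\item We have $\catU=\{y\in\catU^\st\mid b(y)\geq n\}$.
\item If $n$ is finite, then $\catU^\st$ contains every bounded below torsion module.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $y\in\catU$ with $b(y)\leq i$. Then $k\otimes y$ lies in $\catU$ and has a summand $k[j]$ with $j\leq i$.

(b) By induction, it suffices to show that $y[1]\in\catU$ and $b(y)\geq n$ imply $y\in\catU$. Consider the triangle $I\otimes y\to y\to k\otimes y$. The last term lies in $\catU$ by (a). The first is $I[-1]\otimes y[1]$, which lies in $\catU$ because $I[-1]$ is connective.

(c) Let $z$ be an $n$-connective torsion module. Let $\catU_0$ be the aisle generated by the modules $K_j[n]$. Its objects are $n$-connective and torsion, and $\catU_0\subseteq\catU$ by (a). Choose a triangle $z'\to z\to w$ with $z'\in\catU_0$ and $w\in\catU_0^\perp$. Then $w$ is $n$-connective and torsion. Since $w\cong\on{colim}_jK_j^\vee\otimes w$, every map $R[i]\to w$ factors through some $K_j[i]$. For $i\geq n$ such a map is therefore zero. Hence $w=0$ and $z\in\catU$.
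\end{proof}

For an arrow $\phi\colon u\to v$ of periodic modules and an integer $n$, define
\[\sigma_n(\phi)=u\times_v\tau_{\geq n}v.\]
This is a functor of $\phi$, though not an exact one.

\begin{lemma}\label{lem:section}
We have $b(\sigma_n\phi)\geq n$, and $T\sigma_n\phi\cong\phi$ naturally in $\phi$. If $b(y)>-\infty$, then for small enough $m$ there are maps
\[y\to\sigma_mT(y)\leftarrow\sigma_nT(y)\]
whose cones are bounded below and torsion.
\end{lemma}
\begin{proof}
The fiber of $\sigma_n\phi\to\tau_{\geq n}v$ is the fiber of $\phi$, which is periodic. So $b(\sigma_n\phi)\geq n$ and $\widehat{\sigma_n\phi}=\tau_{\geq n}v$. The maps $\sigma_n\phi\to u$ and $\tau_{\geq n}v\to v$ both have cone $\tau_{<n}v$, which is torsion. They are therefore $L$-localizations, and $T\sigma_n\phi\cong\phi$.

Now let $m\leq\min(n,b(y))$ be an integer. The cone of $\sigma_nT(y)\to\sigma_mT(y)$ is $\tau_{<n}\tau_{\geq m}L\widehat y$. It is bounded, hence also torsion.

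The maps $y\to\widehat y$ and $Ly\to L\widehat y$ have the same fiber $y^\per$, so $y\cong Ly\times_{L\widehat y}\widehat y$. Since $\widehat y$ is $m$-connective, its localization map lifts to a map $\widehat y\to\tau_{\geq m}L\widehat y$. This lift is an $L$-equivalence between bounded below modules, so its cone is bounded below and torsion. Pulling it back along $Ly\to L\widehat y$ gives a map $y\to\sigma_mT(y)$ with the same cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:appendix}]
If $\catU$ is localizing, then $b(\catU)=b(\catU)-1$, so $b(\catU)$ is infinite. If $b(\catU)$ is infinite, then $\catU=\catU^\st$ by Lemma~\ref{lem:basic}(b), so $\catU$ is localizing.

Fix $n\in\bbZ$. The modules with $b(y)\geq n$ form a preaisle, on which $T$ is exact and preserves coproducts. So $\catU(n,\catL)$ is a preaisle. It contains $k[n]$, so its invariant $b$ is $n$. By Lemma~\ref{lem:section}, an arrow $\phi$ lies in $\catL$ if and only if $\sigma_n\phi\in\catU(n,\catL)$. Thus the assignment is injective.

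Conversely, let $\catU$ be a preaisle with $b(\catU)=n$, and put $\catL=\{\phi\mid\sigma_n\phi\in\catU\}$. Let $y$ be a module with $b(y)>-\infty$. By Lemmas~\ref{lem:section} and~\ref{lem:basic}(c), $y$ lies in the triangulated subcategory $\catU^\st$ if and only if $\sigma_nT(y)$ does. By Lemma~\ref{lem:basic}(b), the latter happens if and only if $\sigma_nT(y)\in\catU$. In short,
\begin{equation}\label{eq:key}
y\in\catU^\st\iff T(y)\in\catL.
\end{equation}
Lemma~\ref{lem:basic}(b) now gives $\catU=\{y\mid b(y)\geq n\text{ and }T(y)\in\catL\}$.

It remains to check that $\catL$ is localizing. Let $\phi$, $\phi'$ and $\phi_i$ be objects of $\catL$, let $\phi\to\phi'$ be a morphism, and let $j\in\bbZ$. The modules
\[(\sigma_n\phi)[j],\qquad\cone(\sigma_n\phi\to\sigma_n\phi'),\qquad\bigoplus_i\sigma_n\phi_i\]
lie in $\catU^\st$. The functor $T$ sends them to $\phi[j]$, $\cone(\phi\to\phi')$ and $\bigoplus_i\phi_i$ respectively. These arrows lie in $\catL$ by \eqref{eq:key}.
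\end{proof}

\end{document}
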